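\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The obstacle problem in layered media]{The obstacle problem with measurable coefficients in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary in the obstacle problem for divergence form elliptic operators. The coefficients and the force are only measurable in one direction, which may depend on the point and the scale, and have vanishing mean oscillation in the other directions. We prove that the free boundary has dimension at most $n-1$, that its regular part is open, and that near this part both phases are nontangentially accessible. The regular part may be nowhere Lipschitz. We establish Caffarelli's alternative when a scalar conductivity and the force jump across a $C^1$ interface, where we classify the blow-ups, and for the Laplacian with an arbitrary layered force. For layered conductivities we show that the alternative is false.
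\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The subject of this article is the regularity of the free boundary in the obstacle problem with discontinuous data. Such data occur whenever the medium is a composite, for instance when a membrane made of several materials is pressed against a plate. If the composite is a laminate, no regularity at all can be assumed across the layers, see \cite{CKV}.

Let $\cO\subset\R^n$ be open, $n\ge2$. We consider weak solutions $u\in H^1_{loc}(\cO)$ of
\begin{equation}\label{eq}
D_i\big(a^{ij}(x)D_ju\big)=f(x)\chi_{\{u>0\}},\qquad u\ge0\quad\text{in }\cO,
\end{equation}
with summation over repeated indices. The symmetric matrix $A=\{a^{ij}\}$ and the force $f$ are measurable on $\R^n$, and for some positive constants $\lambda,\Lambda$
\begin{equation}\label{ell}
\lambda I\le A\le\Lambda I,\qquad \lambda\le f\le\Lambda .
\end{equation}

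For constant data, Caffarelli \cite{C77,C98} proved the following alternative. At a free boundary point either the contact set has density zero, or the point is \emph{regular}, and then the free boundary is a $C^1$ hypersurface nearby. Moreover, the whole free boundary has locally finite $(n-1)$-dimensional measure \cite{C81}. A natural problem is to determine how much of this theory survives for rough data. Lipschitz and H\"older coefficients are treated in \cite{FGS,AF}. Blank \cite{Bl} and Blank and Hao \cite{BH2} reached continuous and VMO data, for which $C^1$ regularity has to be replaced by Reifenberg flatness. In all these works the blow-up limits solve an equation with \emph{constant} coefficients, and a single jump destroys this property.

Much less is known beyond VMO. Under \eqref{ell} alone, solutions grow quadratically from the free boundary, which is therefore porous and has some dimension smaller than $n$, see \cite{BH1}. The work closest to ours is that of Armstrong \cite{Ar} on mean value sets. He found an angle condition, and the corresponding blow-up solutions, for a constant force and a scalar conductivity which is constant on each side of a hyperplane. A nondivergence problem with discontinuous coefficients is studied in \cite{DKV}.

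In the linear theory, by contrast, gradient estimates are available for coefficients which are \emph{only measurable} in one direction and have small mean oscillation in the others \cite{DK,BW,BP}. We develop the free boundary theory for the vanishing oscillation version of this class, in all dimensions and with no restriction on the size of the jumps. The dimension bound $n-1$ and the openness of the regular set hold throughout the class, and nontangential accessibility takes the place of flatness. The alternative is more delicate. It holds across a single interface between isotropic materials, and for arbitrary layered forces, but it fails for layered conductivities.

Our approach is by comparison with limiting problems whose data depend on one variable. These may be differentiated along the layers, as in \cite{CKV} and \cite[Section~3]{BP}, but not across them, and we have no monotonicity formula for them. We replace the half-space solutions by a compact family of \emph{profiles}, which in general are neither flat nor homogeneous. The main points are a uniform density estimate for the profiles, and a discrete substitute for the Alt--Caffarelli--Friedman inequality \cite{ACF} which is valid near this family. Together they show that the family attracts nearby solutions under blow-up.

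The results are stated in Section~\ref{sec2}. Section~\ref{sec3} contains the estimates for the limiting problem, and Section~\ref{sec4} describes the profiles. The perturbation argument is carried out in Section~\ref{sec5}. We prove the alternative in Section~\ref{sec6} and construct the counterexamples in Section~\ref{sec7}.

\section{Main results}\label{sec2}

The following notation is used throughout.
\begin{enumerate}
\item We write $x=(x',x_n)$, $B_r=B_r(0)$ and $v^\pm=\max\{\pm v,0\}$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. In Sections~\ref{sec3}--\ref{sec5}, $c$ and $C$ denote positive universal constants.
\item For a solution $u$ we set $\Omega=\{u>0\}$, $K=\{u=0\}$ and $\Gamma=\partial\Omega\cap\cO$. The two \emph{phases} are $\Omega$ and the interior $K^\circ$ of $K$. Further,
$$\theta(y,r)=|K\cap B_r(y)|/|B_r| .$$
\item A solution is regarded as a triple $U=(A,f,u)$, and is called \emph{global} if $\cO=\R^n$. Its rescalings are
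$$U_{y,r}=\big(A(y+r\,\cdot),\ f(y+r\,\cdot),\ r^{-2}u(y+r\,\cdot)\big).$$
Convergence of triples means $G$-convergence of the matrices, weak$^*$ convergence of the forces, and locally uniform convergence of the functions. A \emph{blow-up} at $y\in\Gamma$ is a limit of $U_{y,r_j}$ with $r_j\to0$.
\end{enumerate}

\begin{defin}\label{def1}
A pair $(\bar A,\bar f)$ satisfying \eqref{ell} is \emph{layered} if it depends only on $x\cdot\nu$ for some unit vector $\nu$. The pair $(A,f)$ is \emph{partially VMO} if
$$
\inf_{(\bar A,\bar f)\ \mathrm{layered}}\ \frac1{|B_r|}\int_{B_r(y)}\big(|A-\bar A|+|f-\bar f|\big)\,dx\longrightarrow0\quad\text{as }r\to0,
$$
locally uniformly in $y\in\cO$.
\end{defin}

\begin{defin}\label{def2}
A global solution is \emph{monotone} if its data are layered in a direction $\nu$ and, for each $e\perp\nu$, the derivative $D_eu$ does not change sign. A \emph{profile} is a monotone solution with $0\in\Gamma$ and $\limsup_{R\to\infty}\theta(0,R)>0$. A free boundary point is \emph{regular} if some blow-up at it is a profile.
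\end{defin}

\begin{rem}\em
1. The class in Definition~\ref{def1} contains all VMO data, all data which are piecewise continuous across a $C^1$ hypersurface, and all measurable functions of $\phi(x)$, where $\phi\in C^1$ and $D\phi\ne0$.

\medskip
2. For constant data the half-space solutions are profiles. In the situations of Theorems~\ref{thmB} and \ref{thmC} below, a point is regular exactly when the contact set has positive upper density at it, as in the classical theory.
\end{rem}

Following \cite{JK}, we call a phase $G$ \emph{nontangentially accessible} (NTA) near $x_0\in\Gamma$, with constant $M$, if the following holds for some $\rho>0$. First, $G\cap B_r(y)$ contains a ball of radius $r/M$ whenever $y\in\Gamma\cap B_\rho(x_0)$ and $r<\rho$. Second, any $x,z\in G\cap B_\rho(x_0)$ at distance at least $d$ from $\Gamma$ are joined by a chain of at most $M\log(2+|x-z|/d)$ balls. Here a \emph{chain} is a sequence of successively overlapping open balls whose closed doubles lie in $G$.

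Our first theorem concerns the whole class.

\begin{thm}\label{thmA}
Let $(A,f)$ be partially VMO and let $u$ solve \eqref{eq}.
\begin{enumerate}
\item[(i)] Compact subsets of $\Gamma$ have upper Minkowski dimension at most $n-1$.
\item[(ii)] The regular points form a relatively open subset of $\Gamma$. At a regular point every blow-up is a profile, and near it both phases are NTA with a universal constant.
\item[(iii)] A point is regular if the contact set of some blow-up at it contains a half-space. In particular, the regular points are dense in $\partial K^\circ\cap\cO$.
\end{enumerate}
\end{thm}

The next two theorems give Caffarelli's alternative.

\begin{thm}\label{thmB}
Let $A=aI$, and let $a$ and $f$ be uniformly continuous on each of the two sides of a $C^1$ hypersurface $\Sigma$ dividing $\cO$. Then $\lim_{r\to0}\theta(x_0,r)$ exists at every $x_0\in\Gamma$, and $x_0$ is regular if and only if this limit is positive.

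Suppose that $x_0\in\Gamma\cap\Sigma$, that $e_n$ is normal to $\Sigma$ at $x_0$, and that the one-sided limits there satisfy $(a_+,f_+)\ne(a_-,f_-)$. Put $(\bar a,\bar f)=(a_\pm,f_\pm)$ for $\pm x_n>0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] The blow-up is unique and equals $\frac{f_+}{2a_+}(x_n^+)^2$ or $\frac{f_-}{2a_-}(x_n^-)^2$. In this case $\Gamma$ is tangent to $\Sigma$ at $x_0$.
\item[(b)] There are numbers $\tau$ and $\kappa$ with
\begin{equation}\label{tau}
\kappa=\frac{a_+f_+}{a_+^2+\tau^2}=\frac{a_-f_-}{a_-^2+\tau^2}
\end{equation}
such that every blow-up has the form $\frac\kappa2\big((e\cdot x'+\tau x_n/\bar a)^+\big)^2$, $|e|=1$.
\item[(c)] The contact set has density zero at $x_0$, and every blow-up has the form
$$\tfrac12Sx'\cdot x'+\frac{x_n}{\bar a}\,\xi\cdot x'+\tfrac12\Big(\frac{\bar f}{\bar a}-\tr S\Big)x_n^2$$
with a symmetric matrix $S$ and $\xi\in\R^{n-1}$.
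\end{enumerate}
\end{thm}

If only the force jumps, then \eqref{tau} has no real solution. Thus the regular free boundary can meet the interface \emph{only tangentially}, however small the jump. If only the conductivity jumps, then $\tau^2=a_+a_-$; this is the situation of the angle condition in \cite{Ar}.

\begin{thm}\label{thmC}
Let $A=I$ and $D_kf\in L^\infty$ for $k<n$, with no regularity assumed in $x_n$. Then every $x_0\in\Gamma$ is either regular or satisfies $\lim_{r\to0}\theta(x_0,r)=0$.
\end{thm}

The last theorem shows that the regular part need not be Lipschitz, and that the alternative does not extend to all layered media.

\begin{thm}\label{thmD}
Let $n=2$.
\begin{enumerate}
\item[(i)] There is a global solution with $A=I$ and $f=f(x_2)$ whose free boundary is a curve of regular points, no arc of which is a Lipschitz graph in any direction.
\item[(ii)] There are $\lambda,\Lambda$ and $A=a(x_2)I$ with the following property. For every $\delta>0$ there are $f=f(x_2)$ satisfying \eqref{ell} and a global solution for which the origin is a nonregular free boundary point and
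$$0<\inf_{r>0}\theta(0,r)\le\sup_{r>0}\theta(0,r)<\delta .$$
\end{enumerate}
\end{thm}

Adding dummy variables gives corresponding examples for $n>2$. We do not claim that $\Gamma$ has finite $(n-1)$-dimensional measure, nor that the vector $e$ in case (b) is unique for $n\geq3$.

\section{Estimates for a limiting problem}\label{sec3}

Here we show that blow-ups have layered data, and we derive the basic estimates for such solutions. Our starting point is a known result.

\begin{lem}\label{growth}
{\em(\cite[Section~3]{BH1})} If $v\ge0$ and $0\le\dv(ADv)\le\Lambda$ in $B_{2r}(y)$, and $v(y)=0$, then $v\le Cr^2$ in $B_r(y)$. If $u$ solves \eqref{eq} in $B_{2r}(y)$ and $y\in\overline\Omega$, then $\sup_{B_r(y)}u\ge cr^2$.
\end{lem}

These two bounds imply that $\Omega\cap B_r(y)$ contains a ball of radius $cr$ for $y\in\Gamma$. Hence $|\Gamma|=0$.

We use the following standard facts on $G$-convergence, see \cite{Ta}. It is metrizable and compact on the matrices satisfying \eqref{ell}. It allows passage to the limit in equations whose solutions converge weakly in $H^1_{loc}$ and whose right-hand sides converge weakly$^*$ in $L^\infty$. It is compatible with convergent sequences of affine changes of variables. Finally, two sequences whose difference tends to zero in $L^1_{loc}$ have the same $G$-limits.

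We fix a metric, $\dist$, for the convergence of triples. When working near a given point, we extend $u$ from a neighbourhood of it to a continuous function on $\R^n$. Then $U_{y,r}$ is jointly continuous in $(U,y,r)$.

\begin{lem}\label{cpt}
Let $U_j$ be solutions in balls exhausting $\R^n$, with $u_j$ locally uniformly bounded, as is the case if $0\in\Gamma_j$. Then a subsequence converges to a global solution $U$. Each compact subset of a phase of $U$ lies in the same phase of $U_j$ for large $j$. In particular, $\chi_{K_j}\to\chi_K$ a.e., and limits of points of $\Gamma_j$ lie in $\Gamma$.

The limit has layered data if the $U_j$ do. The same holds if the $U_j$ are rescalings of a solution with partially VMO data, with centres in a compact subset of $\cO$ and radii tending to zero.
\end{lem}

\begin{proof}
By the Caccioppoli and De Giorgi estimates a subsequence converges, and the limit satisfies $0\le\dv(ADu)\le\Lambda$. The assertion about compact sets is clear for $\Omega$. For $K^\circ$ it follows from the lower bound in Lemma~\ref{growth}. Both bounds of that lemma hold for $u$, so $|\Gamma|=0$. Therefore $\chi_{\Omega_j}\to\chi_\Omega$ a.e., and $u$ solves \eqref{eq}.

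Invariance under the translations orthogonal to $\nu_j\to\nu$ passes to the limit. In the last case, Definition~\ref{def1} provides layered pairs whose difference from $(A_j,f_j)$ tends to zero in $L^1_{loc}$.
\end{proof}

Suppose now that the data depend only on $x_n$. We introduce the new variables
$$
t=\int_0^{x_n}\frac{ds}{a^{nn}(s)},\qquad \tilde x_k=x_k-\int_0^{x_n}\frac{a^{kn}(s)}{a^{nn}(s)}\,ds\quad(k<n).
$$
This change is bi-Lipschitz with a universal constant and commutes with translations along the layers. Dropping the tildes and writing $X=(x,t)\in\R^{n-1}\times\R$, we obtain the \emph{normal form}
\begin{equation}\label{nf}
Lu:=u_{tt}+b^{kl}(t)D_{kl}u=g(t)\chi_{\{u>0\}} .
\end{equation}
Here $b^{kl}=a^{nn}a^{kl}-a^{kn}a^{ln}$ for $k,l<n$, and $g=a^{nn}f$; both are bounded between $\lambda^2$ and $\Lambda^2$. The operator $L$ is in divergence and in nondivergence form at the same time, so the usual barriers are available. Limits of normal forms are normal forms, with $b$ and $g$ converging weakly$^*$.

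\begin{lem}\label{c11}
If $Lv=\gamma(t)$ in $B_1$, then $\|v\|_{C^{1,1}(B_{1/2})}\le C(\sup_{B_1}|v|+\|\gamma\|_\infty)$. A global solution of \eqref{nf} with $K\neq\emptyset$ belongs to $C^{1,1}$, satisfies $|D^2u|\le C$, and is convex in $x$.
\end{lem}

\begin{proof}
By difference quotients, the $x$-derivatives of $v$ of any positive order solve the homogeneous equation. The Caccioppoli and De Giorgi estimates bound them locally. The equation then bounds $v_{tt}$ and $(D_kv)_{tt}$, and interpolation in $t$ bounds $v_t$ and $D_kv_t$. Applying this to $u$ in $B_d(X)$, $d=\dist(X,K)$, and using Lemma~\ref{growth}, we get $|Du|\le Cd$ and $|D^2u|\le C$.

For the convexity we follow Caffarelli \cite{C98}. Suppose that $\inf_\Omega D_{ee}u=-\mu<0$ for some $e\in\R^{n-1}$. Take a minimizing sequence $X_j$ and rescale around $X_j$ with radius $u(X_j)^{1/2}$. A subsequence converges to a $C^{1,1}$ global solution $v$ with $v(0)=1$. The function $D_{ee}v$ solves the limiting homogeneous equation in $\{v>0\}$ and attains its minimum $-\mu$ at the origin. So it equals $-\mu$ in the component of the origin. Along the line $\R e$, the function $v$ then reaches zero with nonzero slope. This is impossible for a nonnegative $C^1$ function.
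\end{proof}

In the next lemma the truncation argument of \cite{C81} controls the tangential derivatives. Since $u_t$ satisfies no useful equation, it is treated differently.

\begin{lem}\label{meas}
Let $u$ be a global solution of \eqref{nf} with $0\in\Gamma$. For $0<\eps<1/2$,
\begin{equation}\label{strip}
\big|\{|Du|\le\eps\}\cap\Omega\cap B_2\big|\le C\eps\log(1/\eps).
\end{equation}
Consequently $\int_{\Omega\cap B_2}u^{-1/4}\le C$, and $\Gamma\cap\overline B_1$ is covered by $C\eps^{1-n}\log(1/\eps)$ balls of radius $\eps$.
\end{lem}

\begin{proof}
Put $p=D_xu$, $q=u_t$ and $\rho=(\eps^2+|p|^2+q^2)^{1/2}$. Let $\eta\in C_c^\infty(B_3)$ be nonnegative and equal to $1$ on $B_2$. We test $Lp_k=0$ in $\Omega$ with $\eta$ times the truncation of $p_k$ at the levels $\pm s$. Since $|Dp|\le C$, this gives $\int_{\{|p|<s\}}|Dp|^2\eta\le Cs$. Summing over dyadic $s\geq\eps$, we find
\begin{equation}\label{dy}
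\int\frac\eps\rho\,|Dp|^2\eta\le C\eps\log(1/\eps).
\end{equation}
The function $\Phi(p,q)=\eps q/\rho$ satisfies
$$
|\Phi|\le\eps,\qquad 0<\Phi_q=\frac{\eps(\eps^2+|p|^2)}{\rho^3}\le\frac\eps\rho,\qquad \frac{|\Phi_p|^2}{\Phi_q}\le\frac\eps\rho .
$$
By \eqref{nf}, $q_t\ge c-C|Dp|$ in $\Omega$. Young's inequality therefore yields
$$
\partial_t\big(\Phi(p,q)\big)\ge\frac c2\,\Phi_q\chi_\Omega-C\,\frac\eps\rho\,|Dp|^2\quad\text{a.e.}
$$
Integrating against $\eta$ and using \eqref{dy}, we obtain $\int_\Omega\Phi_q\eta\le C\eps\log(1/\eps)$. As $\Phi_q\ge2^{-3/2}$ where $|Du|\le\eps$, this proves \eqref{strip}.

The bound for $u^{-1/4}$ follows from $|Du|^2\le Cu$. The covering bound follows because each ball $B_{\eps/2}(y)$, $y\in\Gamma$, contains a ball of radius $c\eps$ which lies in $\Omega\cap\{|Du|\le C\eps\}$.
\end{proof}

\section{The geometry of the profiles}\label{sec4}

We turn to monotone solutions, which we take in normal form. The directions $e\in\R^{n-1}$ with $D_eu\ge0$ form a closed convex cone which, together with its negative, covers $\R^{n-1}$. Such a cone contains a closed half-space. After a rotation, $u$ therefore depends only on $(x_1,t)$ and is nondecreasing in $x_1$.

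It is thus enough to study the class $\cN$ of global solutions of \eqref{nf} in the plane with $0\in\Gamma$ and $p:=u_x\ge0$. This class is compact. For $u\in\cN$ we set $\theta(r)=\theta(0,r)$ and
$$
m(r)=\frac1r\sup_{B_r}p,\qquad \ell(r)=\frac1r\big|\{t\in(-r,r)\colon u(0,t)=0\}\big| .
$$
Let $F(t)$ be the solution of $F''=g$ with $F(0)=F'(0)=0$. Note that $p$ is a Lipschitz subsolution, since $Lp=g\,\partial_x\chi_\Omega\ge0$.

\begin{lem}\label{thin}
Let $u_j\to u$ in $\cN$. The conditions $\theta_j(1)\to0$, $m_j(1)+\ell_j(1)\to0$ and $u=F$ are equivalent.
\end{lem}

\begin{proof}
The third condition implies the others, because the convergence is in $C^1_{loc}$ and $F>0$ for $t\neq0$. If $\theta_j(1)\to0$, then $Lp=0$ in $B_1$ and $p(0)=0$, so $p=0$ in $B_1$. The second condition also gives $p=0$ in $B_1$.

In both cases $u$ is a convex function of $t$ in $B_1$, and its zero set has no interior by Lemma~\ref{cpt}. Hence $u=F$ in $B_1$. By the strong maximum principle, $p$ vanishes in the components of $\Omega$ containing the two half-discs. These components are then unions of horizontal lines on which $u=F$. So they are the two half-planes.
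\end{proof}

The proof of the following Carleson type estimate uses the familiar passage through an $L^\eps$ bound, cf. \cite{DS}.

\begin{lem}\label{carl}
For $u\in\cN$ and $r>0$,
$$\sup_{B_r}p\le C\sup\{p(X)\colon |X|\le Cr,\ u(X)\ge r^2\}.$$
\end{lem}

\begin{proof}
Let $r=1$ and denote the supremum on the right by $T$. Take $X_0$ with $u(X_0)=s^2>0$, and let $V$ be the component of $\{u>s^2/2\}\cap B_{C_1s}(X_0)$ containing $X_0$. The function $u-c|X-X_0|^2$ is a subsolution in $V$ and equals $s^2$ at $X_0$. So its maximum over $\overline V$ is attained on $\partial B_{C_1s}(X_0)$. If $C_1$ is large, it follows that $V$ contains a point $X_1$ with $u(X_1)=4s^2$. The set $V$ is connected and $\dist(V,K)\ge cs$, so Harnack's inequality gives $p(X_0)\le Cp(X_1)$.

Start in $\Omega\cap B_2$ and repeat this step until $u\ge1$. The total displacement is bounded. Hence $p\le CTu^{-\gamma}$ in $\Omega\cap B_2$ with a universal $\gamma>0$. By Lemma~\ref{meas}, $\int_{B_2}p^{1/(4\gamma)}\le CT^{1/(4\gamma)}$. The local maximum principle for subsolutions, valid for every positive exponent, finishes the proof.
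\end{proof}

\begin{lem}\label{slit}
Let $P\ge0$ solve $LP=0$ in $\R^2\setminus\{x\le0,\ t=0\}$. Then, with a universal $\sigma>0$,
$$P(0,\pm R)\le CR^{1-\sigma}P(0,\pm1/2)\qquad\text{for }R\ge1 .$$
\end{lem}

\begin{proof}
Let $B_r^+=B_r\cap\{t>0\}$ and $\gamma(r)=\inf_{B_r^+}P/t$. By Harnack's inequality and the Hopf barrier, any nonnegative solution $Q$ in $B_r^+$ satisfies
\begin{equation}\label{hopf}
Q\ge c\,Q(0,r/2)\,t/r\quad\text{in }B^+_{r/2}.
\end{equation}
Harnack's inequality in the slit plane gives $P(r/2,sr)\ge c_1P(0,r/2)\ge c_1\gamma(r)r/2$ for $0\le s\le1/4$, where $c_1\le1$. Hence the nonnegative solution $Q=P-\gamma(r)t$ is at least $c_1\gamma(r)r/4$ at the point $(r/2,c_1r/4)$. Therefore $Q(0,r/2)\ge c\gamma(r)r$, and \eqref{hopf} gives $\gamma(r/2)\ge(1+c)\gamma(r)$.

We iterate this inequality, and use $\gamma(R)\ge cP(0,R)/R$ and $\gamma(1)\le2P(0,1/2)$. The lower half-plane is treated in the same way.
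\end{proof}

We can now show that a contact set which is thin at one scale stays thin at all larger scales.

\begin{lem}\label{dens}
Let $U$ be a monotone solution in $\R^n$ with $0\in\Gamma$.
\begin{enumerate}
\item[(i)] If $U$ is a profile, then $\theta(y,r)\ge c$ for all $y\in\Gamma$ and $r>0$.
\item[(ii)] If $|K|>0$, then $\liminf_{r\to0}\theta(0,r)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $u\in\cN$ and $y=0$. We claim that there are universal $\Theta\ge4$, $C_2\ge1$ and $\eta>0$ such that $m(1)+\ell(1)\le\eta$ implies
\begin{equation}\label{step}
\ell(\Theta)=\ell(1)/\Theta,\qquad m(\Theta)\le\tfrac12m(1)+C_2\ell(1).
\end{equation}
Fix $\Theta$, and suppose that the claim fails for $u_j$ with $\eta=1/j$ and $C_2=j$. By Lemma~\ref{thin} we may assume that $u_j\to F$. For each $R\ge1$ we then have $R\ell_j(R)=\ell_j(1)$ for large $j$. So it is the second relation that fails:
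$$m_j(\Theta)>\tfrac12m_j(1)+j\ell_j(1).$$

Put $P_j=p_j/(\Theta m_j(\Theta))$, so that $\sup_{B_\Theta}P_j=1$ and $\sup_{B_1}P_j\le2/\Theta$. For fixed $R$ and large $j$, the set $\{|X|\le CR,\ u_j\ge R^2\}$ lies in $\{|t|\ge cR\}$. Compact subsets of $\{t\ne0\}$ eventually lie in $\Omega_j$. Thus Lemma~\ref{carl} and Harnack's inequality give, for large $j$,
$$\sup_{B_R}P_j\le C\big(P_j(0,R)+P_j(0,-R)\big).$$
By Harnack's inequality again, the right-hand side is bounded in $j$. Hence the subsolutions $P_j$ are locally bounded. A subsequence converges to some $P\ge0$, weakly in $H^1_{loc}$ and locally uniformly in $\{t\ne0\}$. The limit satisfies
$$P(0,\Theta)+P(0,-\Theta)\ge c,\qquad P(0,\pm1/2)\le2/\Theta .$$

The nondecreasing function $\chi_{\Omega_j}(\cdot,t)$ can jump in $\{x>0\}$ only if $u_j(0,t)=0$. So the measure $L_jP_j$ has mass at most $C\ell_j(1)/m_j(\Theta)\le C/j$ in $\{x>0,\ |t|<R\}$. Therefore $P$ solves the limiting equation in the slit plane. Lemma~\ref{slit} yields $c\le C\Theta^{-\sigma}$, which is false for a large universal $\Theta$. This proves \eqref{step}.

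Set $\mathcal E=m+4C_2\ell$. By \eqref{step} and scaling,
\begin{equation}\label{iter}
\mathcal E(r)\le\eta\quad\Longrightarrow\quad\mathcal E(\Theta^kr)\le2^{-k}\mathcal E(r)\ \text{ for all }k\ge0 .
\end{equation}
By Lemma~\ref{thin}, $\mathcal E(r)\le\eta$ whenever $\theta(r)$ is below a universal constant. In that case \eqref{iter} and Lemma~\ref{thin} give $\theta(\Theta^kr)\to0$, so $u$ is not a profile. This proves (i).

If $\theta(r_j)\to0$ with $r_j\to0$, choose $k_j$ with $\Theta^{k_j}r_j\in[1,\Theta]$. Then $\mathcal E(\Theta^{k_j}r_j)\to0$, and Lemma~\ref{thin} gives $u=F$. This proves (ii).
\end{proof}

Let $\cR$ denote the set of profiles. By Lemmas~\ref{cpt} and \ref{dens}, $\cR$ is compact. It is invariant under $U\mapsto U_{y,r}$ for $y\in\Gamma$. Each free boundary point of a profile lies in the closure of both phases.

\begin{lem}\label{conn}
Both phases of a profile are connected. If a profile in $\cN$ vanishes on a horizontal line, then $u=u(t)$ and $K$ is a half-plane.
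\end{lem}

\begin{proof}
Let $u\in\cN$ be a profile. If it vanishes on $\{t=t_0\}$, then $u\le C(t-t_0)^2$. Being convex in $x$, it is independent of $x$. So it is a convex function of $t$, and the density condition forces $K$ to be a half-plane.

Otherwise every horizontal line meets $\Omega$. Since $\Omega$ is open and stable under translations to the right, it is connected. Likewise $K^\circ$ is stable under translations to the left, so it is connected if its projection on the $t$-axis is an interval. Let $t_1<t_2$ belong to this projection. The limit of $u(x-j,t)$ as $j\to\infty$ is a solution depending only on $t$. It is convex and vanishes at $t_1$ and $t_2$, hence between them. By Lemma~\ref{cpt}, the projection contains $(t_1,t_2)$.
\end{proof}

Given $\kappa\in(0,1)$ and $N\geq1$, we consider the following property of a solution with $0\in\Gamma$.
\begin{enumerate}
\item[(P)] Each phase contains a closed ball of radius $\kappa$ inside $B_1$. Any two points of $\overline B_2$ in the same phase, at distance at least $\kappa/2$ from $\Gamma$, are joined by a chain of at most $N$ balls.
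\end{enumerate}

\begin{lem}\label{nta}
There are universal $\kappa$ and $N$ such that, whenever $U_j\to V\in\cR$ as in Lemma~\ref{cpt}, $U_j$ has property {\rm(P)} for large $j$. If $U_{y,r}$ has property {\rm(P)} for all $y\in\Gamma$ near $x_0$ and all small $r$, then both phases of $U$ are NTA near $x_0$ with a universal constant. For a profile this holds with $\rho=\infty$.
\end{lem}

\begin{proof}
Each phase of a profile meets $B_1$. The compactness of $\cR$ and Lemma~\ref{cpt} thus give a universal $\kappa$, valid for the profiles and for $U_j$ with $j$ large.

Let $U_j\to V\in\cR$, and let $x_j\to x$, $z_j\to z$ be points as in (P), in a fixed phase. The balls of radius $\kappa/2$ about $x$ and $z$ miss the opposite phase of $V$. Hence they miss its free boundary. By Lemma~\ref{conn}, $x$ and $z$ are joined by a chain for $V$. For large $j$ the same chain joins $x_j$ and $z_j$ for $U_j$. Applied to sequences in $\cR$, this argument gives a universal $N$ for all profiles. Applied to a general sequence, it gives the first assertion.

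Now let $x,z$ be points of one phase near $x_0$. Let $y,y'$ be nearest points of $\Gamma$, at distances $d,d'$, and put $s=|x-z|+d+d'$. As long as $2^{-k}s\ge d$, let $x_k$ be the centre of the ball given by (P) in $B_{2^{-k}s}(y)$. By (P), consecutive points $x_k$ are joined by at most $N$ balls, and so are the last of them and $x$. We do the same for $z$. The two centres at the scale $s$ lie in $B_{2s}(y)$, and (P) joins them too. The total number of balls is at most $CN\log(2+|x-z|/\min\{d,d'\})$.
\end{proof}

The free boundary of a profile may have corners. Nevertheless, $\Omega$ carries a positive solution which grows almost as fast as in a half-space.

\begin{lem}\label{hgrow}
For every profile there is a Lipschitz function $h$ with $h=0$ on $K$, and $h>0$, $\dv(ADh)=0$ in $\Omega$, such that for every $\eps\in(0,1)$
$$\sup_{B_r}h\le C_\eps(r/R)^{1-\eps}\sup_{B_R}h\qquad(0<r<R).$$
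The constant $C_\eps$ depends only on $\eps,n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
The statement is stable under bi-Lipschitz changes, so let $u\in\cN$. If $p\equiv0$, take $h=t^+$ or $h=t^-$. Otherwise take $h=p$, which is positive in the connected set $\Omega$.

Let $s\in(0,1/4)$. A limit of profiles with $m(1)\to0$ has $p\equiv0$, so its contact set is a half-plane. Hence there is $\eta=\eta(s)\in(0,1)$ such that, if $m(1)\le\eta$, then $p$ vanishes in $B_1\cap\{t\le-s\}$ or in $B_1\cap\{t\ge s\}$. The boundary barrier for the subsolution $p$ then gives $p\le C(|t|+s)m(1)$ in $B_{1/2}$. After scaling,
$$m(r)\le\eta\quad\Longrightarrow\quad m(sr)\le C_3m(r),$$
where $C_3\ge1$ does not depend on $s$. If instead $m(r)>\eta$, then $m(r')\le(C/\eta)m(r)$ for all $r'$, because $m\le C$. Thus $m(s^kR)\le(C/\eta)C_3^km(R)$ for all $k\ge0$. It remains to choose $s$ with $C_3\le s^{-\eps}$.
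\end{proof}

\section{Free boundary regularity by perturbation}\label{sec5}

The aim of this section is to prove Theorem~\ref{thmA}. Our main tool is the boundary Harnack principle for uniformly elliptic divergence form operators in uniform domains \cite{GS,LS}. By Lemma~\ref{nta} it applies to the phase $\Omega$ of a profile, with universal constants. It states that if $v\ge0$ and $h>0$ solve $\dv(AD\,\cdot)=0$ in $\Omega\cap B_R$ and vanish continuously on $\Gamma\cap B_R$, then
\begin{equation}\label{bhp}
\sup_{\Omega\cap B_{cR}}\frac vh\le C\inf_{\Omega\cap B_{cR}}\frac vh .
\end{equation}
By the usual iteration there is a universal $\alpha\in(0,1)$ such that, for $v$ of arbitrary sign, the oscillation of $v/h$ in $\Omega\cap B_r$ is at most $C(r/R)^\alpha\sup_{\Omega\cap B_R}|v/h|$.

For a function $w$ we put $\Pi(r)=\sup_{B_r}w^+\cdot\sup_{B_r}w^-$. The following lemma replaces the monotonicity formula.

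\begin{lem}\label{acf}
There are universal $\Theta>1$ and $\eps_0>0$ with the following property. Let $U$ be a global solution with $\dist(U,\cR)\le\eps_0$. If $w$ is locally Lipschitz, $w=0$ on $K$ and $\dv(ADw)=0$ in $\Omega$, then
$$\Pi(\Theta)\ge2\Theta^2\,\Pi(1).$$
\end{lem}

\begin{proof}
Consider first a profile. Let $w$ be continuous in $B_\Theta$, vanish on $K$, solve the equation in $\Omega\cap B_\Theta$, and change sign in $B_2$. We claim that, for large $\Theta$,
\begin{equation}\label{lin}
\sup_{B_1}|w|\le C\Theta^{-1-\alpha/2}\sup_{B_\Theta}w^- .
\end{equation}
Take $h$ from Lemma~\ref{hgrow}. Let $v$ solve the Dirichlet problem in $\Omega\cap B_{\Theta/2}$ with data $w^-$; all boundary points are regular by Lemma~\ref{dens}. Then $w^-\le v\le\sup_{B_\Theta}w^-$, and \eqref{bhp} gives
$$w\ge-\mu h\ \text{ in }B_{c\Theta},\qquad \mu:=C\sup_{B_\Theta}w^-\Big/\sup_{B_{c\Theta}}h .$$
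Since $w<0$ somewhere in $B_2$, applying \eqref{bhp} to $w+\mu h$ gives $|w|\le C\mu h$ in $B_{c^2\Theta}$. The oscillation estimate and the change of sign then give $|w|\le C\Theta^{-\alpha}\mu h$ in $B_2$. Now \eqref{lin} follows from Lemma~\ref{hgrow} with $\eps=\alpha/2$.

Fix a large $\Theta$ and suppose that no $\eps_0$ works. We obtain $U_j\to V\in\cR$ and functions $w_j$ which, after multiplication by nonzero constants, satisfy
\begin{equation}\label{bad}
\sup_{B_\Theta}w_j^+=1,\qquad \kappa_j:=\sup_{B_\Theta}w_j^-\in(0,1],\qquad
\sup_{B_1}w_j^+\cdot\sup_{B_1}\frac{w_j^-}{\kappa_j}>\frac1{2\Theta^2}.
\end{equation}
The subsolutions $w_j^+$ and $w_j^-/\kappa_j$ are bounded by $1$ in $B_\Theta$ and vanish on $K_j$. At a free boundary point $y\in B_\Theta$ of $V$ we have $\lim_j\theta_j(y,r)\ge c$ for every $r$. De Giorgi's oscillation lemma, used at finitely many dyadic scales, gives
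\begin{equation}\label{small}
\lim_{r\to0}\ \limsup_{j\to\infty}\ \sup_{B_r(y)}\big(w_j^++w_j^-/\kappa_j\big)=0 .
\end{equation}
By \eqref{small}, Lemma~\ref{cpt} and interior estimates, we may assume that $w_j\to w$ locally uniformly in $B_\Theta$ and that $\kappa_j\to\kappa$. The limit $w$ vanishes on the contact set of $V$ and solves the limiting equation outside it.

If $\kappa>0$, then $w$ changes sign in $B_2$. So \eqref{lin} and \eqref{bad} give $\Theta^{-2}\le C\Theta^{-2-\alpha}$, which is false for a large universal $\Theta$.

If $\kappa=0$, then $w\ge0$ and $w\not\equiv0$ in $B_1$. By \eqref{bhp}, $w>0$ in $\Omega\cap B_2$. Hence $w_j^-$ eventually vanishes on each compact subset of $B_2\setminus\Gamma$. Together with \eqref{small}, this gives $\sup_{B_1}w_j^-/\kappa_j\to0$, contrary to \eqref{bad}.
\end{proof}

We decrease $\eps_0$ so that every global solution within $\eps_0$ of $\cR$ has $\theta(0,1)\ge c$. This is possible by Lemmas~\ref{cpt} and \ref{dens}.

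\begin{lem}\label{liou}
Let $U$ be a global solution with layered data and $0\in\Gamma$. If $\dist(U_{0,R},\cR)\le\eps_0$ for all $R\ge1$, then $U\in\cR$.
\end{lem}

\begin{proof}
The density condition holds by the choice of $\eps_0$. For $e\perp\nu$, the function $w=D_eu$ is globally Lipschitz by Lemma~\ref{c11}. It vanishes on $K$ and solves the homogeneous equation in $\Omega$. By Lemma~\ref{acf}, for $R\ge1$ and all $k\geq1$,
$$(2\Theta^2)^k\,\Pi(R)\le\Pi(\Theta^kR)\le C\Theta^{2k}R^2 .$$
Hence $\Pi\equiv0$, that is, $w$ does not change sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) Fix a small $\eps$ and put $N_\eps=C\eps^{1-n}\log(1/\eps)$. Let $y$ range in a compact subset of $\Gamma$. For all sufficiently small $r$, the set $\Gamma\cap\overline B_r(y)$ is covered by $N_\eps$ balls of radius $\eps r$ centred on $\Gamma$. Otherwise Lemma~\ref{cpt} would produce a layered solution violating Lemma~\ref{meas}. By iteration, the upper Minkowski dimension is at most $\log N_\eps/\log(1/\eps)$. This tends to $n-1$ as $\eps\to0$.

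(ii) Suppose that $U_{x_0,s_j}\to V\in\cR$ with $s_j\to0$. We claim that
\begin{equation}\label{attr}
d(y,r):=\dist(U_{y,r},\cR)\longrightarrow0\qquad\text{as }\Gamma\ni y\to x_0,\ r\to0 .
\end{equation}
If not, there are $\eps\in(0,\eps_0]$ and $y_j\in\Gamma$ with $|y_j-x_0|\le s_j/j$ such that $d(y_j,r)\ge\eps$ for some $r\le s_j$. Let $r_j$ be the largest such $r$. Since $U_{y_j,s_j}\to V$ and all dilates of $V$ are profiles, we must have $r_j/s_j\to0$.

Let $W$ be the limit of a subsequence of $U_{y_j,r_j}$. It has layered data, $\dist(W,\cR)\ge\eps$, and $\dist(W_{0,R},\cR)\le\eps$ for all $R\ge1$. This contradicts Lemma~\ref{liou} and proves \eqref{attr}.

By \eqref{attr} and Lemma~\ref{liou}, every blow-up at every $y\in\Gamma$ near $x_0$ is a profile. In particular, these points are regular. By \eqref{attr} and Lemma~\ref{nta}, $U_{y,r}$ has property (P) for $y$ near $x_0$ and small $r$. So both phases are NTA near $x_0$.

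(iii) Suppose that a blow-up $v$ vanishes on a half-space, and let $e\perp\nu$. After replacing $e$ by $-e$ if necessary, the distance from $x+se$ to this half-space is nonincreasing in $s$. By Lemmas~\ref{growth} and \ref{c11}, the function $s\mapsto v(x+se)$ is convex, and bounded for $s\ge0$. Thus $D_ev\le0$, and $v$ is a profile.

This applies at each point where $\Gamma$ is touched by a ball contained in $K$. Such points are dense in $\partial K^\circ\cap\cO$.
\end{proof}

\section{Caffarelli's alternative}\label{sec6}

We now prove Theorems~\ref{thmB} and \ref{thmC}, taking $x_0=0$. In both cases the data are partially VMO.

In the setting of Theorem~\ref{thmB}, all blow-ups solve
\begin{equation}\label{two}
\dv(\bar aDv)=\bar f\chi_{\{v>0\}},\qquad v\ge0 .
\end{equation}
Here $\bar a,\bar f$ are constant if $0\notin\Sigma$ or if there is no jump at $0$. We use the functional of Weiss \cite{We} with the weight $\bar a$:
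$$
W(v,r)=\frac1{r^{n+2}}\int_{B_r}\big(\bar a|Dv|^2+2\bar fv\big)-\frac2{r^{n+3}}\int_{\partial B_r}\bar av^2 .
$$
For a blow-up, the functions $D_{x'}v$ and $\bar aD_nv$ are Lipschitz by Lemma~\ref{c11}. So $x\cdot Dv-2v$ is locally Lipschitz and vanishes on $K$. The data are homogeneous of degree zero. Differentiating $W(r^{-2}v(r\,\cdot),1)$ and integrating by parts, we therefore get
\begin{equation}\label{weiss}
\frac d{dr}W(v,r)=\frac2{r^{n+4}}\int_{\partial B_r}\bar a\,(x\cdot Dv-2v)^2 .
\end{equation}

\begin{lem}\label{hom}
Let $v\not\equiv0$ be a global solution of \eqref{two}, homogeneous of degree $2$. Then $v$ has one of the forms {\rm(a), (b), (c)} of Theorem~\ref{thmB}. The numbers $W(v,1)$, for all such $v$, form a finite set $E$.
\end{lem}

\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial. If $Y$ is even in $x_n$, it solves $\dv(\bar aD\,\cdot)=0$. If it is odd, then $Y/\bar a$ does. Every function in $L^2(S^{n-1})$ is the sum of an even function and $1/\bar a$ times an odd one. So these solutions form a complete system of eigenfunctions for the weighted Laplacian on the sphere. Its eigenvalues are the usual numbers $k(k+n-2)$.

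If $|K|=0$, then $v-\bar fx_n^2/(2\bar a)$ is a solution of degree $2$ of the homogeneous equation. This gives the form (c).

Suppose that $K^\circ\ne\emptyset$, and that $w=D_ev$ changes sign for some $e\perp e_n$. Both $w^+$ and $w^-$ have weighted Rayleigh quotient $n-1$ on the sphere. So does a nontrivial combination of them with weighted mean zero. This combination is then an eigenfunction $\xi\cdot x'+\tau x_n/\bar a$, which cannot vanish on an open set. This contradiction shows that $v$ is a profile.

After a rotation, $v=v(x_1,x_n)$ and $D_1v\ge0$. If $v$ vanishes on the $x_1$-axis, Lemma~\ref{conn} gives (a). Otherwise $\Omega$ is a planar sector which contains the positive $x_1$-axis and misses the negative one. On each side of the axis, $v$ is a homogeneous solution of $a_\pm\Delta v=f_\pm$ in a sector, hence a quadratic polynomial. It vanishes with its gradient on a ray, so it equals $\frac12\kappa_\pm(x_1+\tau_\pm x_n/a_\pm)^2$. Continuity of $v$ and of $\bar aD_nv$ gives $\kappa_+=\kappa_-$ and $\tau_+=\tau_-$. The equation then gives \eqref{tau}.

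Finally, homogeneity yields $W(v,1)=\int_{B_1}\bar fv$. In case (c) this does not depend on $S$ or $\xi$, as one sees by integrating over each half-ball. In case (b) it does not depend on $e$. If there is a jump, \eqref{tau} has at most two roots $\tau$. If there is none, (a) and (b) are the half-space solutions, which all have the same energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The data have no prescribed modulus of continuity, so $W(u,\cdot)$ need not be almost monotone. We use the finiteness of $E$ instead. The rescaled coefficients converge a.e., so blow-up sequences converge strongly in $H^1_{loc}$. Hence $W$ passes to the limit along them.

Put $\phi_k=W(u,2^{-k})$, a bounded sequence, and let $s\notin E$. We claim that, for large $k$, $\phi_k\le s$ implies $\phi_{k+1}\le s$. Otherwise some blow-up satisfies $W(v,1)\le s\le W(v,1/2)$. By \eqref{weiss}, $W(v,1)=s$ and $v$ is homogeneous in $B_1\setminus B_{1/2}$. Its homogeneous extension solves \eqref{two}. It coincides with $v$ in $B_1$, by uniqueness for the Dirichlet problem. So $s\in E$, a contradiction.

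Thus $\liminf\phi_k<s$ implies $\limsup\phi_k\le s$ for every $s\notin E$. Hence $\phi_k$ converges. By \eqref{weiss}, the blow-ups along dyadic radii are homogeneous. Any other blow-up is a dilate of one of these, so all blow-ups are homogeneous.

The set of blow-ups is connected, being the limit set of a continuous precompact curve. If there is a jump, Lemma~\ref{hom} places it in a finite union of disjoint compact families: the two functions in (a), one family (b) for each root $\tau$, and the nonnegative functions in (c). If there is no jump, the families are the half-space solutions and (c). So all blow-ups belong to the same family. The density of the contact set is constant on each family. It is zero on (c), and the other families consist of profiles. The theorem now follows from Lemma~\ref{cpt}.
\end{proof}

For Theorem~\ref{thmC} we apply the functional of \cite{ACF},
$$
\Phi(w,r)=\frac1{r^4}\int_{B_r}\frac{|Dw^+|^2}{|x|^{n-2}}\int_{B_r}\frac{|Dw^-|^2}{|x|^{n-2}},
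$$
to directional derivatives, as in \cite{PSU}. We need two known facts about continuous functions $w$ with $w(0)=0$. First, if $\Delta w^\pm\ge-C$ and $|w|\le C|x|$, then $\Phi(w,r)$ has a limit as $r\to0$, see \cite{CJK}. Second, suppose that $w^\pm$ are subharmonic in $\R^n$ and $\Phi(w,\cdot)$ is constant. Then either $w$ does not change sign, or $w^\pm$ are positive multiples of $(x\cdot\omega)^\pm$ for a unit vector $\omega$, see \cite[Chapter~2]{PSU}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $\limsup_{r\to0}\theta(0,r)>0$. Then there is a blow-up $v=\lim u_j$, along radii $r_j$, whose contact set has positive measure. Its force depends only on $x_n$.

Let $e\perp e_n$. The function $w=D_eu$ is continuous and satisfies $\Delta w=D_ef$ where $w\ne0$. By Lemma~\ref{growth} and the interior gradient estimate, $|w|\le C|x|$. Hence $\Phi(w,0+)$ exists.

The functions $w_j=D_eu_j$ converge locally uniformly to $w_0=D_ev$, and locally
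$$\Delta(w_j^\pm)^2=2|Dw_j^\pm|^2+O(r_j).$$
The same identity holds for $w_0$ without the error term. Therefore $|Dw_j^\pm|^2\to|Dw_0^\pm|^2$ as measures, and $\int_{B_s}|Dw_j|^2\le Cs^n$ for $s\le1$. It follows that $\Phi(w_0,\cdot)\equiv\Phi(w,0+)$. Since $w_0$ vanishes on a set of positive measure, it does not change sign.

Thus $v$ is monotone. By Lemma~\ref{dens}(ii), its blow-ups at the origin are profiles. They are also blow-ups of $u$, so the origin is regular.
\end{proof}

\section{Counterexamples}\label{sec7}

This section is devoted to Theorem~\ref{thmD}. Points of the plane are again written $X=(x,t)$.

\begin{proof}[Proof of Theorem~\ref{thmD}(i)]
We use a conformal map, a classical device for planar free boundaries \cite{Sc}. Let $1/\Lambda\le\gamma(\eta)\le1/\lambda$ be measurable. Let $Z$ be holomorphic in the half-plane $\{\zeta=\xi+i\eta\colon\xi>0\}$, with $\re Z'$ equal to the Poisson integral of $\gamma$. Then $|Z''|\le C/\xi$, so $Z$ is continuous up to the boundary; we normalize $Z(0)=0$. Moreover,
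$$|Z(\zeta_1)-Z(\zeta_2)|\ge|\zeta_1-\zeta_2|/\Lambda,\qquad \im Z(i\eta)=G(\eta):=\int_0^\eta\gamma .$$
Thus $x+it=Z(\zeta)$ maps the half-plane onto the region $\Omega$ to the right of a continuous graph over the $t$-axis. The inverse $\xi+i\eta$ is Lipschitz.

Consider the vector field equal to $(\xi,\,G^{-1}(t)-\eta)$ in $\Omega$ and to zero outside. It is Lipschitz, because it vanishes on $\partial\Omega$. By the Cauchy--Riemann equations it is curl free and has divergence $f(t)\chi_\Omega$, where $f=(G^{-1})'$. Its potential $u$, normalized to vanish outside $\Omega$, has $u_x=\xi>0$ in $\Omega$. Hence $u$ is a monotone solution of $\Delta u=f(t)\chi_{\{u>0\}}$.

Choose intervals $I_k$ of length one whose endpoints are all distinct and whose left endpoints are dense in $\R$. Take
$$\gamma=2+\sum_{k\ge1}4^{-k}\chi_{I_k},\qquad Z'(\zeta)=2+\frac1\pi\int_\R\frac{\gamma(s)-2}{\zeta-is}\,ds .$$
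Then $Z(R\zeta)/R\to2\zeta$ locally uniformly in the closed half-plane as $R\to\infty$. So $\theta(0,R)\to1/2$, and $u$ is a profile. All its free boundary points are therefore regular.

Suppose that $\gamma$ has a jump $J$ at $\eta$. Rescaling gives $sZ''(s+i\eta)\to-iJ/\pi$ as $s\to0$. Using $|Z''|\le C/\xi$, we obtain
$$
\frac{Z(i\eta+is)-Z(i\eta-is)}{2s}=iZ'(s+i\eta)+O(1)=\Big(\frac J\pi+o(1)\Big)\log s .
$$
Jumps of each sign are dense. So every arc of $\Gamma$ has positively oriented chords with directions arbitrarily close to $(1,0)$, and also to $(-1,0)$. This cannot happen on a Lipschitz graph.
\end{proof}

\begin{rem}\em
A single jump is already enough to defeat the principle that flat free boundaries are Lipschitz with small constant. Let $f=f_\pm$ for $\pm t>0$, with $f_+<f_-$, and put $\beta=(1/f_+-1/f_-)/\pi$. The choice $Z=\frac12(1/f_++1/f_-)\zeta-i\beta\zeta\log\zeta$ gives the free boundary
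$$x=\beta\eta\log|\eta|,\qquad t=\eta/f_\pm\quad(\pm\eta>0).$$
At large scales $\Omega$ tends to the lower half-plane, whereas at the origin it tends to the upper one. The curve is tangent to the interface and is not $C^{1,\alpha}$ for any $\alpha>0$. Logarithmic tangency of this kind is known in the triple membrane problem \cite{SY}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmD}(ii)]
We work with $L=\partial_t^2+\beta(t)^2\partial_x^2$. In the variables $x$ and $y=\int_0^t\beta$, we have $L=\beta\dv(\beta D\,\cdot)$. So an example for $L$ gives one with a scalar conductivity. We shall place small contact islands along the line $x=9t$ in a self-similar way. The layers will be chosen so that the effects of three consecutive islands cancel at the origin.

\smallskip
\emph{Step 1: three media.} Let $Y\ne0$ lie inside a strip where $\beta$ is constant, and let $N$ be the logarithmic fundamental solution of $-L$ with that constant coefficient. We denote by $\Psi_Y$ the solution of $-L\Psi_Y=\partial_x\delta_Y$ which has finite Dirichlet integral away from $Y$ and vanishes at the origin. It is obtained from a cut-off of $\partial_xN(\cdot-Y)$ by the Lax--Milgram lemma, and it depends continuously on $Y$.

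Take $Y=(9,1)$. If $\beta$ has at most one jump, the method of images expresses $\Psi_Y$ through the functions $-\re\,(x+iy-9-id)^{-1}$. The gradient of such a function at the origin, in the variables $(x,y)$, is
$$V(d)=\frac{(81-d^2,\ 18d)}{(81+d^2)^2}.$$
Up to a positive factor, the gradient $D\Psi_Y(0)$ in the variables $(x,t)$ is as follows.
\begin{enumerate}
\item For $\beta_1\equiv9$ it is $(0,1)$.
\item For $\beta_2=\eps$ on $\{t<1/2\}$ and $\beta_2=36$ on $\{t>1/2\}$, it is $(81-d^2,\,18d\eps)$ with $d=18+\eps/2$. Its direction tends to $(-1,0)$ as $\eps\to0$.
\item For $\beta_3=1$ on $\{t<5\}$ and $\beta_3=3$ on $\{t>5\}$, the image lies at height $9$ and has coefficient $-1/2$. The gradient is
$$V(1)-\tfrac12V(9)=\Big(\frac{80}{6724},\ \frac{18}{6724}-\frac1{324}\Big),$$
whose first component is positive and whose second is negative.
\end{enumerate}
We fix $\eps$ so small that the origin is interior to the convex hull of these three vectors.

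For $i\in\mathbb Z$ put $s_i=\sigma^i$ and $Y_i=(9s_i,s_i)$. Reading the index of $\beta_i$ modulo $3$, define
$$\beta(t)=\beta_i(t/s_i)\qquad\text{for }\sigma^{1/2}<|t|/s_i\le\sigma^{-1/2}.$$
Then $\beta(qt)=\beta(t)$ with $q=\sigma^3$. As $\sigma\to0$ we have $\beta(s_i\,\cdot)\to\beta_i$ a.e. By the energy estimate and Lemma~\ref{c11}, the vectors $s_i^2D\Psi_{Y_i}(0)$, $i=1,2,3$, converge to the gradients just computed. We fix a small $\sigma$ for which the origin is still interior to their convex hull.

Next we fix closed discs $\mathcal D_i$ about $Y_i$, $i=1,2,3$, of a small radius $\rho<s_3/10$. We require that, for any probability measures $\pi_i$ on $\mathcal D_i$, the origin be interior to the convex hull of the vectors $\int D\Psi_Y(0)\,d\pi_i(Y)$. Let $m_i(\pi)$ be its barycentric coordinates. They are weak$^*$ continuous in $\pi=(\pi_1,\pi_2,\pi_3)$ and bounded away from zero. The function $\beta$ is constant on $S_i=\{|t-s_i|<4\rho\}$, and we denote the corresponding kernel by $N_i$.

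\smallskip
\emph{Step 2: a self-similar potential.} Let $\mu>0$ be small. From now on the constants are independent of $\mu$ and $\pi$. Put $\omega_i=\mu m_i(\pi)\pi_i$, $\omega=\sum\omega_i$, and $\psi=\int\Psi_Y\,d\omega(Y)$. By the choice of the masses, $\psi(0)=0$ and $D\psi(0)=0$. Lemma~\ref{c11} and the finiteness of the Dirichlet integral give
$$|D\psi|\le C\mu\min\{|X|,|X|^{-1}\}$$
outside the doubled discs. Define
$$v(x,t)=\int_0^x\psi(s,t)\,ds-\int_0^t(t-s)\beta(s)^2\psi_x(0,s)\,ds .$$
The distribution $Lv+\omega$ is independent of $x$ and vanishes near $\{x=0\}$. So $Lv=-\omega$. Outside the doubled discs we have $|v|\le C\mu\min\{|X|^3,|X|^{3/2}\}$. In $3\mathcal D_i$ we have $|v-N_i*\omega_i|\le C\mu$. Hence the series
$$w(X)=\sum_{k\in\mathbb Z}q^{2k}v(q^{-k}X)$$
converges, and $w(qX)=q^2w(X)$. Moreover $w\ge-C\mu|X|^2$. Away from the origin, $-Lw$ is the self-similar extension of $\omega$. The function $H_i=w-N_i*\omega_i$ solves $LH_i=0$ in $3\mathcal D_i$ and is bounded by $C\mu$ there. It depends continuously on $\pi$, uniformly on $\mathcal D_i$.

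\smallskip
\emph{Step 3: the islands.} Choose $F_0(t)\ge0$, smooth for $t\ne0$, with $F_0(qt)=q^2F_0(t)$ and $|F_0''|\le1$. We require that $F_0$ vanish only at $0$ and at the points $s_i$, $i\in\mathbb Z$, and that it be a positive multiple of $(t-s_i)^2$ on $S_i$, $i=1,2,3$. Put
$$Q=\tfrac12(x-9t)^2+F_0(t),\qquad\text{so that}\quad LQ=\beta^2+81+F_0''.$$
Let $\omega_i'$ be the equilibrium measure of mass $\mu m_i(\pi)$ on $\mathcal D_i$ for the kernel $N_i$ and the external field $Q+H_i$, see \cite[Chapter~I]{ST}. It is the unique minimizer of the weighted energy, and for some constant $c_i$
\begin{equation}\label{frost}
N_i*\omega_i'+Q+H_i\ge c_i\ \text{ on }\mathcal D_i,\qquad\text{with equality on the support of }\omega_i' .
\end{equation}
By uniqueness and lower semicontinuity, the map $\pi\mapsto\big(\omega_i'/(\mu m_i(\pi))\big)_i$ is weak$^*$ continuous. The Schauder--Tychonoff theorem provides a fixed point, for which $\omega_i'=\omega_i$.

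On $\mathcal D_i$, the function $N_i*\omega_i+H_i$ is bounded below by $-C\mu$ and has $L^1$ norm at most $C\mu$. Also $Q\ge0$ there, with equality only at $Y_i$. So \eqref{frost} shows that, as $\mu\to0$, the constants $c_i$ tend to zero and the support of $\omega_i$ shrinks to $Y_i$.

Let $\zeta(t)$ be smooth for $t\ne0$, with $\zeta(qt)=q^2\zeta(t)$ and $\zeta=c_i$ for $|t-s_i|\le2\rho$, $i=1,2,3$. We can arrange that $|\zeta''|+t^{-2}|\zeta|\le C\max|c_i|$. Set
$$u=Q+w-\zeta,\qquad g=\beta^2+81+F_0''-\zeta''.$$
For small $\mu$ we have $79\le g\le36^2+83$. Outside the dilates of the discs $\frac12\mathcal D_i$ we have $Q\ge c|X|^2$, so $u>0$ there except at the origin.

In $\mathcal D_i$, by \eqref{frost}, $u\ge0$, $Lu=g-\omega_i$, and $\omega_i$ is supported in $\{u=0\}$. This is the classical obstacle problem with constant data. So $u$ is $C^{1,1}$ inside $\mathcal D_i$, and $\omega_i=g\chi_{K\cap\mathcal D_i}$. By self-similarity, $u\in C^{1,1}_{loc}(\R^2)$ and $Lu=g(t)\chi_{\{u>0\}}$.

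Finally, $|K\cap\mathcal D_i|$ is comparable to $\mu$, and $K=qK$. Therefore $c\mu\le\theta(0,r)\le C\mu$ for all $r>0$. The ellipticity constants do not depend on $\mu$. By Theorem~\ref{thmA}(ii), the origin is not regular when $\mu$ is small.
\end{proof}

\end{document}
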